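\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\N}{\mathcal{N}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Imag}{\operatorname{Im}}
\newcommand{\pf}{\noindent\textbf{Proof:} }
\newcommand{\qed}{\hfill$\square$\medskip}

\begin{document}
\title{A Short Proof of the Eigenfunction Bound\\ for Dirac Operators Near Criticality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Pickl estimated the $L^\infty$-norm of the generalized eigenfunctions of a
Dirac operator whose potential is close to one with a bound state at the
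spectral edge. We give a short proof based on one a priori estimate for the
Lippmann Schwinger equation. The theorem is false as printed, and we prove it
with two corrections: the matrix that locates the resonance may depend on the
perturbation, and the non-degeneracy condition is changed. We show that neither
correction can be avoided. The bounds and the class of perturbations are the
original ones, and two of the original hypotheses are dropped.
\end{abstract}

\tableofcontents

\section{Introduction}

Bounds on generalized eigenfunctions are the starting point for many decay
estimates for the Dirac equation. They degenerate at small momenta when the
potential is critical, that is, when there is a bound state or a resonance at an
edge of the continuous spectrum. In adiabatic pair creation the potential passes
through such a point, so one needs bounds that are uniform in both the momentum
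and the potential \cite{PD}.

For a fixed critical potential the resolvent was expanded in \cite{JK,JN1} for
Schr\"odinger operators and in \cite{EGT} for Dirac operators. The fate of a
threshold eigenvalue under a one-parameter perturbation is studied in
\cite{Klaus,JN2,CJKN}. The uniform $L^\infty$-estimate is the main result,
Theorem 3.4, of Pickl's paper \cite{P}. We know of no other proof of it. The
argument in \cite{P} uses two direct sum decompositions, a ten-part lemma, and
estimates for four blocks of an inverse operator in several regimes of the
parameters.

Our main result is Theorem \ref{main}. It departs from the statement in \cite{P}
in two places, because that statement is false.
\begin{itemize}
\item In \cite{P} one matrix $\widehat R$ serves for all admissible
perturbations $B$. We prove the same bounds for the same $B$, with $\widehat R$
close to $-\frac12$ but depending on $B$. We also prove them with the fixed
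matrix $\widehat R=-\frac12$ for a smaller class of $B$, which covers the
perturbations used in \cite{PD}. The exponent defining that class is sharp
(Proposition \ref{shift}).
\item The non-degeneracy condition of \cite{P} is replaced by the positivity of
an explicit matrix $\Gamma$. No valid case is lost: the bounds fail for
\emph{every} potential whose $\Gamma$ is not positive definite (Proposition
\ref{width}).
\end{itemize}
We do not treat the further results of \cite{P} on threshold resonances and on
$k$-derivatives.

We use units with $c=m=\hbar=1$ and the standard representation
$$D^0=-i\alpha\cdot\nabla+\beta,\qquad \beta=\operatorname{diag}(1,1,-1,-1).$$
We write $x=|\bx|$, $\ip fg=\int f^\dagger g$, and $\|\cdot\|$ for the
$L^2$-norm. Positive constants $c,C$ may change from line to line. Unless stated
otherwise they depend only on the critical potential $A$.

Here is the idea. Let $\phi$ be a generalized eigenfunction of $D^0+A+B$ with
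momentum $\bk$, and let $\Phi$ be its component along the bound states of $D^0+A$
at the edge. The Fredholm alternative at $k=0$ controls $\phi-\Phi$ in terms of
$\Phi$. Pairing the equation for $\phi$ with the bound states then gives
$$\big(\widehat B-\tfrac12k^2-ik^3\Gamma\big)\Phi=O(k+\|B\|_1)+\text{small errors},$$
where $\widehat B$ is a selfadjoint matrix independent of $k$. If $\Gamma>0$, the
errors can be absorbed on the left, in all regimes at once.

The tools are classical. Lemma \ref{fredholm} is a symmetric form of
E.~Schmidt's finite rank correction \cite{VT}, also used in \cite{JN1,EGT}. The
reduction to a matrix is of Lyapunov--Schmidt or Feshbach type, as in \cite{JN2}.
The expansion of the free kernel is used in \cite{JK,P}, and the value of its
$k^2$-coefficient is the Dirac version of an identity in \cite{JK}. The use of
the anti-selfadjoint $k^3$-term for a lower bound is taken from \cite{P}.

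Section \ref{secLS} fixes the setting, Section \ref{secres} states the result,
and Section \ref{secdisc} compares it with \cite{P}. Section \ref{secproof}
contains the proof. The appendix contains only the counterexamples and is not
used in the proof.

\section{Solutions of the Lippmann Schwinger Equation}\label{secLS}

Let $Y=L^1\cap L^\infty$ with $\|f\|_Y=\|f\|_1+\|f\|_\infty$. A \emph{potential}
is a Hermitian $4\times4$ matrix function in $Y$. It is \emph{electric} if it is
a multiple of the unit matrix. For $|k|\le\frac12$ with $\Imag k\ge0$, put
$E_k=\sqrt{1+k^2}$ and let $G_k$ be convolution with
$$G_k(\bx)=-(E_k+D^0)g_k(\bx),\qquad g_k(\bx)=\frac{e^{ikx}}{4\pi x}.$$
This is $(E_k-D^0)^{-1}$ for $\Imag k>0$, and its outgoing boundary value for
$k\geq0$.

The kernel is bounded by $C(x^{-1}+x^{-2})$, so $G_k:Y\to L^\infty$ is uniformly
bounded. It is also a limit in $L^1+L^\infty$ of continuous kernels with compact
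support. By Arzel\`a--Ascoli, $G_kV$ is therefore compact on $L^\infty$ for every
potential $V$, and its range consists of functions vanishing at infinity. For
real $k$ we have $G_k(\bx)^\dagger=G_{-k}(-\bx)$, that is,
\begin{equation}\label{sym}
\ip{f'}{G_kf}=\ip{G_{-k}f'}{f}\qquad(f,f'\in Y).
\end{equation}
Since $g_k-g_0=\frac{i}{4\pi}\int_0^ke^{itx}dt$, the difference $F_k:=G_k-G_0$
has the kernel
\begin{equation}\label{F}
F_k(\bx)=-(E_k-1)g_k(\bx)-\frac{i}{4\pi}\int_0^k
\Big(1+\beta+t\,\frac{\alpha\cdot\bx}{x}\Big)e^{itx}\,dt .
\end{equation}

For $j=1,2$ and $k=|\bk|$, the normalized plane wave
$\chi(j,\bk)=e^{i\bk\cdot\bx}u_j$ has the unit spinor $u_j$ in the direction of
$(E_k+\beta+\alpha\cdot\bk)e_j$, where $e_j$ is the $j$-th basis vector of
$\mathbb C^4$. Thus $u_j=(1+\frac12\alpha\cdot\bk)e_j+O(k^2)$. The generalized
eigenfunction $\phi(V,j,\bk)$ is the solution in $L^\infty$ of
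\begin{equation}\label{LS}
\phi=\chi+G_kV\phi,\qquad\chi=\chi(j,\bk).
\end{equation}

\subsection{Critical Potentials}

From now on $A$ is a potential with $(1+x)^2A\in Y$. It is \emph{critical} if the
finite dimensional space
$$\N=\{\Phi\in L^\infty:\Phi=G_0A\Phi\}$$
is nontrivial. By Liouville's theorem, $\N$ consists of the solutions of
$(D^0+A)\Phi=\Phi$ that vanish at infinity. By Sobolev embedding it contains all
$L^2$-solutions. For $\Phi\in\N$ and $l=1,2,3$ put
$$a_0=\int A\Phi,\qquad a_l=\int x_lA\Phi,\qquad
v_l(\Phi)=(1+\beta)a_l+i\alpha_la_0 .$$
The Fourier multiplier of $G_0$ is $-(1+\beta+\alpha\cdot\mathbf p)/p^2$, and the
Fourier transform of $A\Phi$ is Lipschitz and square integrable. Hence
\begin{equation}\label{lambda}
\Phi\in L^2\iff(1+\beta)a_0=0 .
\end{equation}
We assume throughout that $\{0\}\ne\N\subset L^2$. This is the case
$\overline\lambda=0$ of \cite{P}. Each $v_l$ then lies in the span of $e_1,e_2$.

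\begin{definition}
The \emph{width matrix} $\Gamma\ge0$ on $\N$ is given by
$$\ip\Psi{\Gamma\Phi}=\frac1{24\pi}\sum_{l=1}^3v_l(\Psi)^\dagger v_l(\Phi).$$
\end{definition}

The $v_l$ measure the coupling to the continuum. Expanding the plane wave and
using $e_j^\dagger a_0=0$ gives
\begin{equation}\label{coupling}
\ip{\chi(j,\bk)}{A\Phi}=-\frac i2\sum_lk_l\,e_j^\dagger v_l(\Phi)+O(k^2\|\Phi\|).
\end{equation}
If $A$ has compact support, expanding $G_0(\bx-\by)$ for large $x$ gives
\begin{equation}\label{far}
\Phi(\bx)=-\frac1{4\pi x^3}\sum_lx_l\,v_l(\Phi)+O(x^{-3}).
\end{equation}
In that case $\Gamma>0$ says that no bound state at the edge decays faster than
$x^{-2}$.

\section{Generalized Eigenfunctions Near a Critical Potential}\label{secres}

Let $P$ be the orthogonal projection of $L^2$ onto $\N$. We regard $PB$ as a
selfadjoint matrix on $\N$.

\begin{definition}
For a potential $B$ put
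$$b=\|B\|_1+\|B\|_\infty,\qquad m=\inf_{\Phi\in\N,\ \|\Phi\|=1}|\ip\Phi{B\Phi}| .$$
As in \cite{P}, $B\in\W_K$ means that
$b^2\|\Phi\|_\infty^2\le K|\ip\Phi{B\Phi}|$ for all $\Phi\in\N$. For a
selfadjoint map $\widehat R$ on $\N$ put
$$d(\widehat R)=\inf_{\Phi\in\N,\ \|\Phi\|=1}\|(PB+\widehat Rk^2)\Phi\|+k^3 .$$
\end{definition}

\begin{thm}\label{main}
Let $(1+x)^2A\in Y$, $\{0\}\ne\N\subset L^2$ and $\Gamma>0$. Then there are
$C,K,k_0>0$ such that every $B\in\W_K$ admits a selfadjoint map $\widehat R$ on
$\N$ with the following property. For $k<k_0$ with $(k,B)\neq(0,0)$ and $j=1,2$,
equation (\ref{LS}) with $V=A+B$ has exactly one solution, and there is
$\Phi^B_{j,\bk}\in\N$ with
\begin{align}
\|\Phi^B_{j,\bk}\|&\le C\,\frac{k+\|B\|_1}{d(\widehat R)},\label{res1}\\
\|\phi(A+B,j,\bk)-\Phi^B_{j,\bk}\|_\infty&\le
C+C\,\frac{k\,(\|B\|_1+\|B\|_\infty)}{d(\widehat R)}.\label{res2}
\end{align}
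For $B\ne0$ one has $\|\widehat R+\frac12\|\le Cb^2/m$. For all $B\in\W_K$ with
$b^2\le Mm^{3/2}$ one may take $\widehat R=-\frac12$, with $C$ depending also on
$M$.
\end{thm}

For multiples of a fixed perturbation this gives the bounds of
\cite[Corollary 3.7]{P}, with explicit constants $\gamma_l$.

\begin{corollary}
Let $A$ be as in Theorem \ref{main}, and let $B_0$ be a potential with
$\ip\Phi{B_0\Phi}\ne0$ for all $\Phi\in\N\setminus\{0\}$. Put
$\gamma_l=-1/(2\epsilon_l)$, where $\epsilon_l$ are the eigenvalues of $PB_0$.
For small $(\mu,k)\neq(0,0)$ there is $\Phi\in\N$ with
$$\|\Phi\|\le C+\sum_l\frac{Ck}{|\mu+\gamma_lk^2|+k^3},\qquad
\|\phi(A+\mu B_0,j,\bk)-\Phi\|_\infty\le C,$$
where $C$ depends on $A$ and $B_0$.
\end{corollary}

\pf For $B=\mu B_0$ both $b$ and $m$ are proportional to $|\mu|$, so the theorem
applies with $\widehat R=-\frac12$. Then
$d=\min_l|\mu\epsilon_l-\frac12k^2|+k^3$, whence $|\mu|\le C(d+k^2)$. Insert this
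in (\ref{res1}) and (\ref{res2}). \qed

\section{Discussion of the Result}\label{secdisc}

\noindent\textbf{(a) The original statement.} Theorem 3.4 of \cite{P} asserts
(\ref{res1}) and (\ref{res2}) for all $B\in\W_K$ with one $\widehat R$. It
concerns a class $\mathcal C$ of critical four-potentials. Besides our decay
assumption and $\N\subset L^2$, it requires:
\begin{itemize}
\item[(i)] $A$ is Lipschitz continuous;
\item[(ii)] the form $\ip\Psi{A\Phi}$ is non-degenerate on $\N$;
\item[(iii)] for nonzero $\Phi\in\N$, either $a_0\ne0$ or some
$(1-i\beta)a_l\ne0$.
\end{itemize}
We need neither (i) nor (ii). The factor $1-i\beta$ appears to be a misprint for
$1+\beta$. Nothing below depends on this, and $\Gamma>0$ implies (iii) on either
reading.

The projection in the denominators of \cite{P} is introduced as the oblique one
associated with the form in (ii). It is then used as the orthogonal one (proof of
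Corollary 5.6 there), and we follow that use. Both counterexamples below apply to
both readings.

\medskip
\noindent\textbf{(b) The position of the resonance.} Second order perturbation
theory moves the resonance by an amount of order $b^2$. On $\W_K$ this can be of
order $Kk^2$, far more than the width $k^3$. The shift is lost in
\cite[Lemma 5.4(a)]{P}: at $k=0$ the right side there vanishes, while the left
side equals $|\ip\Phi{Bm^\perp}|$.

\begin{prop}\label{shift}
There is a smooth, compactly supported, electric $A\in\mathcal C$ with
$\N\subset L^2$ and $\Gamma>0$ for which the following holds. For each
$0<\theta<\frac12$ there are electric potentials $B=B_k$ with $m\to0$ as $k\to0$
and $b^2\le Cm^{1+\theta}$, such that
$$\|\phi(A+B_k,j,\bk)\|_\infty\ge ck^{-2}$$
for some $j$ and some direction of $\bk$. Yet for every fixed selfadjoint
$\widehat R$ the right sides of (\ref{res1}) and (\ref{res2}) are
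$O(k^{-1-2\theta})$.
\end{prop}

For any $K$, these $B_k$ lie in $\W_K$ once $k$ is small. So no fixed
$\widehat R$ works on $\W_K$, and the exponent $\frac32$ in Theorem \ref{main}
cannot be lowered.

\medskip
\noindent\textbf{(c) The width of the resonance.} In \cite{P}, condition (iii)
serves to show that the $k^3$-coefficient is definite. That coefficient is split
there into three terms, and the mixed one, $s_2$, is discarded by a symmetry
argument. The symmetry shows only that $s_2$ is imaginary. Keeping it completes
the square and gives $\Gamma$.

\begin{prop}\label{width}
Suppose that $\N\subset L^2$ and that $\Gamma$ has a kernel. Then there is an
electric potential $B_0$ with $PB_0=1$ on $\N$ for which the following statement
is false: for all small $\mu>0$ and all $\bk$ with $\mu\le k^2\le4\mu$, equation
(\ref{LS}) with $V=A+\mu B_0$ is uniquely solvable and
$\|\phi\|_\infty\le Ck^{-2}$.

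Moreover, some $A\in\mathcal C$ has $\N\subset L^2$, $\Gamma=0$, and $a_0\neq0$
for all nonzero $\Phi\in\N$.
\end{prop}

The bounds (\ref{res1}) and (\ref{res2}) would imply that statement, whatever
$\widehat R$ is, because $d\ge k^3$. Hence $\Gamma>0$ is necessary, and (iii) is
not sufficient.

\section{Proof of the Theorem}\label{secproof}

The three lemmas use neither $\Gamma>0$ nor $B\in\W_K$. All norms on $\N$ are
equivalent, and we pass between them freely.

\begin{lemma}\label{taylor}
For $f\in Y$, unit vectors $\Phi,\Psi\in\N$ and small real $k$,
\begin{itemize}
\item[(a)] $\|F_kf\|_\infty\le C|k|\,\|f\|_Y$ and $\|F_kA\Phi\|_\infty\le Ck^2$,
\item[(b)] $\ip{A\Psi}{F_kA\Phi}=-\ip\Psi{(\frac12k^2+ik^3\Gamma)\Phi}+o(k^3)$.
\end{itemize}
\end{lemma}

\pf (a) By (\ref{F}),
$$F_k(\bx)=-\frac i{4\pi}(1+\beta)\int_0^ke^{itx}dt+O\big(k^2(1+x^{-1})\big).$$
This gives the first bound. In $F_kA\Phi(\bx)$, (\ref{lambda}) allows us to
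replace $e^{it|\bx-\by|}$ by $e^{it|\bx-\by|}-e^{itx}=O(|t|y)$. This gives the
second.

(b) Allow $\Imag k\ge0$ and expand (\ref{F}) further:
$$F_k(\bx)=-\frac{ik}{4\pi}(1+\beta)+k^2F^{(2)}(\bx)
+\frac{ik^3}{24\pi}\big[(1+\beta)x^2-2i\alpha\cdot\bx-3\big]+k^3\varepsilon_k(\bx).$$
Here $|F^{(2)}|+|\varepsilon_k|\le C(x^{-1}+x^2)$, and $\varepsilon_k\to0$
pointwise. Insert this in $\ip{A\Psi}{F_kA\Phi}$. The first term contributes zero
by (\ref{lambda}), and the last contributes $o(k^3)$ by dominated convergence.
Mark the moments of $\Psi$ by primes. Since $\beta a_0=-a_0$, $\beta a_0'=-a_0'$
and $\alpha_l\beta=-\beta\alpha_l$, the square bracket contributes
$$-\sum_{l=1}^3\Big(2a_l'^\dagger(1+\beta)a_l+2i\,a_l'^\dagger\alpha_la_0
-2i\,a_0'^\dagger\alpha_la_l+a_0'^\dagger a_0\Big)
=-\sum_{l=1}^3v_l(\Psi)^\dagger v_l(\Phi).$$
To find the $k^2$-coefficient, take $k$ imaginary, so that $E=E_k<1$ and
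$G_k=(E-D^0)^{-1}$ on $L^2$. From $A\Phi=(1-D^0)\Phi$ we get
$F_kA\Phi=(1-E)G_k\Phi$. The spectral theorem now gives
$$\ip{A\Psi}{F_kA\Phi}=(1-E)\Big\langle\Psi,\frac{1-D^0}{E-D^0}\Phi\Big\rangle
=-\tfrac12k^2\ip\Psi\Phi+o(k^2),$$
because the quotient is uniformly bounded and tends strongly to $1$. \qed

\begin{lemma}\label{fredholm}
There are a bounded projection $\Pi$ of $L^\infty$ onto $\N$ and a bounded
operator $Z$ on $L^\infty$ such that $Z(1-G_0A)=1-\Pi$, and $S:=ZG_0$ satisfies
$\ip{f'}{Sf}=\ip{Sf'}f$ for $f,f'\in Y$.
\end{lemma}

\pf Take an orthonormal basis $\Phi_i$ of $\N$ and $w_i\in Y$ with
$\ip{w_i}{\Phi_l}=\delta_{il}$. Put
$$\Pi u=\sum_i\ip{w_i}u\Phi_i,\qquad Wu=\sum_i\ip{w_i}uw_i,\qquad L=1-G_0(A-W).$$
By (\ref{sym}), $\ip{A\Phi_l}{Lu}=\ip{\Phi_l}{Wu}=\ip{w_l}u$. So $Lu=0$ forces
$Wu=\Pi u=0$, then $u\in\N$, and then $u=0$. By the Fredholm alternative,
$Z=L^{-1}$ exists. From $L\Pi=G_0W$ we get $L(1-\Pi)=1-G_0A$.

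If $u=Sf$, then $u=G_0(f+(A-W)u)$, and likewise for $u'=Sf'$. Hence
$\ip{f'+(A-W)u'}u=\ip{u'}{f+(A-W)u}$ by (\ref{sym}). The terms containing $A-W$
cancel. \qed

For small $b$ define a matrix on $\N$ by
\begin{equation}\label{Bhat}
\widehat B=PB(1-SB)^{-1}=PB+PBSB+\dotsb .
\end{equation}
It is selfadjoint by the symmetry of $S$, and $\|\widehat B-PB\|\le Cb^2$. The
next lemma is the a priori estimate.

\begin{lemma}\label{apriori}
Let $k\geq0$ and $b$ be small. Let $\phi\in L^\infty$ solve
$\phi=\chi+G_k(A+B)\phi$ for some $\chi$ with $\|\chi\|_\infty\le1$, and put
$\Phi=\Pi\phi$. Then
\begin{equation}\label{rest}
\|\phi-\Phi\|_\infty\le C+C(k^2+b)\|\Phi\|,
\end{equation}
and for all unit vectors $\Psi\in\N$
\begin{multline}\label{matrix}
\big|\ip\Psi{(\widehat B-\tfrac12k^2-ik^3\Gamma)\Phi}+\ip{A\Psi}\chi\big|\\
\le C(k^2+\|B\|_1)+C\big(kb^2+k^2b+o(k^3)\big)\|\Phi\| .
\end{multline}
The term $o(k^3)$ depends only on $A$ and $k$.
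\end{lemma}

\pf Put $h=\phi-\Phi$ and $f=Ah+B\phi$, so that $(A+B)\phi=A\Phi+f$. The equation
becomes
\begin{equation}\label{zero}
(1-G_0A)\phi=G_0B\phi+\rho,\qquad\rho=\chi+F_kA\Phi+F_kf .
\end{equation}
Applying $Z$ gives $h=SB\phi+Z\rho$. Together with Lemma \ref{taylor}(a) this
yields
\begin{gather*}
\|h\|_\infty\le Cb(\|\Phi\|+\|h\|_\infty)+C\|\rho\|_\infty,\qquad
\|f\|_Y\le C\|h\|_\infty+Cb\|\Phi\|,\\
\|\rho\|_\infty\le1+Ck^2\|\Phi\|+Ck\|f\|_Y .
\end{gather*}
For small $k$ and $b$ we absorb the multiples of $\|h\|_\infty$ and find
\begin{equation}\label{hf}
\|h\|_\infty+\|f\|_Y\le C+C(k^2+b)\|\Phi\|,\qquad
\|\rho\|_\infty\le C+Ck(k+b)\|\Phi\| .
\end{equation}
This proves (\ref{rest}).

Now pair (\ref{zero}) with $A\Psi$. By (\ref{sym}) the left side vanishes, and
$$0=\ip\Psi{B\phi}+\ip{A\Psi}\chi+\ip{A\Psi}{F_kA\Phi}+\ip{F_{-k}A\Psi}f .$$
Since $\phi=(1-SB)^{-1}(\Phi+Z\rho)$, the first term is
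$\ip\Psi{\widehat B\Phi}+O(\|B\|_1\|\rho\|_\infty)$. The third is given by Lemma
\ref{taylor}(b), and the fourth is $O(k^2\|f\|_1)$ by Lemma \ref{taylor}(a).
Inserting (\ref{hf}) gives (\ref{matrix}). \qed

\noindent\textbf{Proof of Theorem \ref{main}:} Let $B\in\W_K$. Then $b^2\le CKm$
and $m\le b$, so $b\le CK$ is small. Put
$$H=\widehat B-\tfrac12k^2,\qquad\sigma=\inf_{\Phi\in\N,\ \|\Phi\|=1}\|H\Phi\|,
\qquad d_*=\sigma+k^3 .$$
We first prove the bounds with the denominator $d_*$. Testing with a minimizer
for $\sigma$ gives $m\le\sigma+\frac12k^2+Cb^2$. For small $K$ it follows that
\begin{equation}\label{WK}
m\le C(\sigma+k^2),\qquad b^2\le\delta(\sigma+k^2),\qquad\delta:=CK\le\tfrac12 .
\end{equation}
In particular $d_*>0$ unless $(k,B)=(0,0)$. Also $kb^2\le\delta d_*$ and
$k^2b=(k^3\cdot kb^2)^{1/2}\le\sqrt\delta\,d_*$.

Let $\phi$ solve (\ref{LS}) and put $\Phi=\Pi\phi$. By (\ref{coupling}),
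$|\ip{A\Psi}\chi|\le Ck$. Hence (\ref{matrix}) gives
$$\|(H-ik^3\Gamma)\Phi\|\le C(k+\|B\|_1)+C\big(\sqrt\delta+o(1)\big)d_*\|\Phi\| .$$
The left side is at least $ck^3\|\Phi\|$, as one sees by pairing with $\Phi$ and
taking the imaginary part. It is also at least $(\sigma-Ck^3)\|\Phi\|$. So it is
at least $c\,d_*\|\Phi\|$, and for small $K$ and $k_0$
\begin{equation}\label{star1}
\|\Phi\|\le C(k+\|B\|_1)/d_* .
\end{equation}
By (\ref{WK}), $b\ge k$ implies $b^2\le\sigma$. Thus $b^2\le\sigma+kb$ always,
and $(k^2+b)(k+b)\le d_*+3kb$. Now (\ref{rest}) and (\ref{star1}) give
\begin{equation}\label{star2}
\|\phi-\Phi\|_\infty\le C+Ckb/d_* .
\end{equation}
The same estimates hold for $\chi=0$. The kernel of $1-G_k(A+B)$ is therefore a
bounded linear space, hence trivial. By the Fredholm alternative, (\ref{LS}) has
exactly one solution.

It remains to choose $\widehat R$ with $d(\widehat R)\le Cd_*$. If
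$b^2\le Mm^{3/2}$, which includes $B=0$, then $b^2\le CMd_*$ by (\ref{WK}). Hence
$d(-\frac12)\le d_*+Cb^2\le C(1+M)d_*$.

For general $B\neq0$ put $X=(PB)^{-1}(\widehat B-PB)$. Then
$\|X\|\le Cb^2/m\le CK$ and $X^*PB=PBX$. The binomial series $T=(1+X)^{-1/2}$
therefore satisfies $T^*PB=PBT$, and so $T^*\widehat BT=PB$. With
$\widehat R=-\frac12T^*T$ we obtain
$$PB+\widehat Rk^2=T^*HT .$$
Since $\|T-1\|\le Cb^2/m$ is small, this gives $d(\widehat R)\le Cd_*$ and the
stated bound on $\widehat R+\frac12$. \qed

\section*{Appendix}
\addcontentsline{toc}{section}{Appendix}

\subsection*{Two critical potentials}

We use the partial wave decomposition \cite[Section 4.6]{Thaller}. For a radial
electric potential, the sector $\kappa\in\mathbb Z\setminus\{0\}$ consists of
$2|\kappa|$ copies of one radial system. At energy $1$, the radial parts $g,f$ of
the upper and lower components satisfy
$$g'+\frac{1+\kappa}xg=(2-A)f,\qquad f'+\frac{1-\kappa}xf=Ag .$$
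Outside the support of $A$, the decaying solution is $(x^{-\kappa-1},0)$ for
$\kappa>0$. For $\kappa=-\ell-1<0$ it is
$(x^{-\ell-1},-(\ell+\frac12)x^{-\ell-2})$.

Let $A=\nu>2$ for $x<x_0$ and $A=0$ elsewhere, and put $z=x_0\sqrt{\nu(\nu-2)}$.
Inside the ball $g$ is a spherical Bessel function. The matching conditions are
$$j_{\kappa-1}(z)=0\quad(\kappa>0),\qquad
2z\,j_{\ell+1}(z)=(2\ell+1)(2-\nu)\,j_\ell(z)\quad(\kappa=-\ell-1).$$
Fix $\kappa_0\in\{1,2\}$ and let $z$ be the first positive zero of
$j_{\kappa_0-1}$. By the interlacing of Bessel zeros, the first condition holds
only for $\kappa=\kappa_0$, and for each $\ell$ the second holds for at most one
$\nu$. Choose $\nu$ outside this countable set. Then $\N$ has dimension
$2\kappa_0$ and lies in the sector $\kappa_0$.

For electric $A\ge0$ with compact support, the map $\Phi\mapsto A^{1/2}\Phi$
identifies the space $\N$ of the potential $tA$ with the eigenspace for $1/t$ of
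the compact selfadjoint operator $A^{1/2}G_0A^{1/2}$ on $L^2$. This operator is
norm continuous under bounded a.e.\ convergence of $A$ with supports in a fixed
ball. We may therefore smooth the well and multiply it by a constant close to
$1$. This gives radial potentials $0\le A_{\kappa_0}\in C_c^\infty$ whose $\N$
still has dimension $2\kappa_0$ and lies in the sector $\kappa_0$. They satisfy
conditions (i) and (ii) of Section \ref{secdisc}.

\medskip
\noindent\emph{First example.} Take $A=A_1$. For large $x$, each nonzero
$\Phi\in\N$ has vanishing lower components and nonzero upper components that are
homogeneous of degree $-2$. So $\N\subset L^2$, and $\Gamma>0$ by (\ref{far}). In
particular $A\in\mathcal C$.

\medskip
\noindent\emph{Second example.} Perturb $A_2$ to $(1+\epsilon x_3^2)A_2$. This
preserves parity, the angular momentum $J_3$, and the rotation by $\pi$ that
reverses $J_3$. The angular mean of $x_3^2/x^2$ is $\frac15$ in the states with
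$|J_3|=\frac32$, and $\frac7{15}$ in those with $|J_3|=\frac12$. So the fourfold
eigenvalue splits at first order into two pairs. For small $\epsilon>0$, a
multiple $A$ of the perturbed potential thus has a two-dimensional $\N$, with
$J_3=\pm\frac32$ and even upper components. Constant spinors have
$J_3=\pm\frac12$, so $a_0=0$. Parity gives $(1+\beta)a_l=0$. Hence
$\N\subset L^2$ and $\Gamma=0$.

Now replace $A$ by $A+\alpha\cdot\nabla\vartheta$ with real
$\vartheta\in C_c^\infty$. This replaces $\Phi$ by $e^{-i\vartheta}\Phi$, so
$\Gamma$ remains zero by (\ref{far}). Since $A\Phi=(1-D^0)\Phi$, the moment $a_0$
becomes
$$(1-\beta)\int(e^{-i\vartheta}-1)\Phi .$$
For $\epsilon=0$ the lower components of the two states are proportional to
$f(x)(Y_{1,1},0)$ and $f(x)(0,Y_{1,-1})$. They are linearly independent at some
point, and remain so for small $\epsilon$. Take $\vartheta\geq0$ concentrated
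near that point and small in $C^1$. Then $\Phi\mapsto a_0$ is injective, and (ii)
persists. This proves the last assertion of Proposition \ref{width}.

\subsection*{Proof of Proposition \ref{shift}}

Take the first example. By rotation invariance, a positive multiple $B_0$ of $A$
has $PB_0=1$ on $\N$. Choose a real $\eta\in C_c^\infty(1,2)$, $\eta\neq0$, with
$\int\eta(s)s^{-2}ds=0$, and put $B_1=\eta(x/r)$ with $r$ large. By homogeneity,
$PB_1=0$ on $\N$.

Fix a nonzero $\Phi\in\N$ and put $f=B_1\Phi$. It has only upper components, so
scaling gives
$$\ip f{G_0f}=-2\ip f{(-\Delta)^{-1}f}=-cr,\qquad\|G_0f\|_\infty=O(1).$$
Since $S=G_0+G_0(A-W)ZG_0$, we get $\ip f{Sf}=-cr+O(1)$. Fix $r$ so that this is
negative. Then the matrix $Q=PB_1SB_1$ on $\N$ has a unit eigenvector $\Psi$ with
an eigenvalue $-q<0$.

Put $t=k^\theta$ and
$$B=B_k=kt\,B_1+k^2(\tfrac12+qt^2)B_0 .$$
Then $b=O(kt)$ and $m=k^2(\frac12+qt^2)$, so $b^2\le Cm^{1+\theta}$. For small
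$k$, Theorem \ref{main} shows that $\phi$ exists. By (\ref{Bhat}),
$$\widehat B-\tfrac12k^2=k^2t^2(q+Q)+O(k^3),$$
so $(\widehat B-\frac12k^2)\Psi=O(k^3)$. Now (\ref{matrix}) gives
$$|\ip{A\Psi}\chi|\le Ckt+Ck^3\|\Pi\phi\| .$$
By (\ref{coupling}) and $\Gamma>0$, the left side is at least $ck$ for some $j$
and some direction of $\bk$. Hence $\|\phi\|_\infty\ge ck^{-2}$.

On the other hand, for fixed $\widehat R$ and small $k$,
$$d(\widehat R)\ge k^2\operatorname{dist}\big(-\tfrac12-qt^2,
\operatorname{spec}\widehat R\big)\ge ck^2t^2 .$$
So the right sides of (\ref{res1}) and (\ref{res2}) are $O(k^{-1-2\theta})$.

The last step also works for the oblique projection of \cite{P}. That projection
annihilates $B_1\N$, because $A$ and $B_1$ have disjoint supports. By rotation
invariance it turns $B_0$ into a positive multiple of the identity on $\N$. \qed

\subsection*{Proof of Proposition \ref{width}}

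The matrices $PB_0$ with real scalar $B_0\in C_c^\infty$ form a finite
dimensional space whose closure contains $1$. So we can choose $B_0$ with
$PB_0=1$. Let $\Psi\in\ker\Gamma$ be a unit vector. In Lemma \ref{fredholm} take
$\Phi_1=\Psi$ and put $w=w_1$, so that $\ip w\phi=\ip\Psi{\Pi\phi}$. Write
$$V=A+\mu B_0,\qquad D=D^0+V,\qquad J=\{E_k:\mu\le k^2\le4\mu\}.$$
Suppose that the statement in the proposition is true. We compute
$\|1_J(D)w\|$ in two ways as $\mu\to0$.

The first is the usual spectral concentration argument
\cite[Section XII.5]{RS}. The vector $(B_0-1)\Psi$ is orthogonal to the kernel
$\N$ of the selfadjoint operator $D^0+A-1$. Given $\epsilon>0$, there is thus
$\psi\in H^1$ with $\|(D^0+A-1)\psi+(B_0-1)\Psi\|\le\epsilon$. Then
$$\|(D-1-\mu)(\Psi+\mu\psi)\|\le\epsilon\mu+O(\mu^2).$$
The point $1+\mu$ has distance at least $\mu/2$ from the complement of $J$. Hence
$1_J(D)\Psi\to\Psi$, and $\liminf\|1_J(D)w\|\ge|\ip w\Psi|=1$.

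The second is the eigenfunction expansion (cf.\ \cite{Ikebe})
$$\|1_J(D)w\|^2=(2\pi)^{-3}\sum_{j=1,2}\int_{E_k\in J}|\ip w{\phi(V,j,\bk)}|^2\,d^3k .$$
We recall why it holds here. By assumption $1-G_kV$ is invertible for $E_k\in J$.
So is $1-G_{-k}V$: if $u=G_{-k}Vu$, then $Vu$ annihilates the range of $1-G_kV$,
and so $u=0$. By (\ref{F}), $G_k:Y\to L^\infty$ is norm continuous in $k$.
Therefore $(E_k-i0-D)^{-1}w$ exists in $L^\infty$, uniformly on $J$, and is the
solution $u$ of $u=G_{-k}f$ with $f=w+Vu$. From (\ref{sym}) and the free spectral
density we get $\ip\chi f=\ip\phi w$ and
$$\Imag\ip wu=\Imag\ip f{G_{-k}f}
=\frac{kE_k}{8\pi^2}\sum_{j=1,2}\int_{S^2}|\ip{\chi(j,k\omega)}f|^2\,d\omega .$$
Stone's formula now gives the expansion.

Finally, apply (\ref{matrix}). We have $\widehat B=\mu+O(\mu^2)$,
$\Gamma\Psi=0$ and $\|\Pi\phi\|\le Ck^{-2}$, and $\ip{A\Psi}\chi=O(k^2)$ by
(\ref{coupling}). With $s=\mu-\frac12k^2$ this gives $|s\ip w\phi|=o(k)$. Thus
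$$|\ip w\phi|\le\min\big(C/\mu,\ \tau\sqrt\mu/|s|\big),\qquad\tau=\tau(\mu)\to0 .$$
Since $k^2dk\le2\sqrt\mu\,|ds|$, the expansion yields
$$\|1_J(D)w\|^2\le C\sqrt\mu\int_{\mathbb R}
\min\big(\mu^{-2},\ \tau^2\mu/s^2\big)\,ds\le C\tau\to0 .$$
This contradicts the first computation. \qed

\end{document}
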